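\documentclass[aps,pra,twocolumn,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath,bm}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Composite pairing at unequal densities in a one-dimensional
resonant Bose-Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine where composite pairing occurs in a one-dimensional mixture of
bosonic atoms, fermionic atoms, and fermionic Feshbach molecules. A gap was
previously predicted only for equal densities of the two fermionic species.
We show that the gapped phases fill open regions of the phase diagram, and
we calculate the boundaries from the microscopic parameters, keeping the
atom-molecule hybridization to all orders. When the Fermi velocity $v$ is
much smaller than the boson sound velocity $c$, a self-consistent
sine-Gordon theory is asymptotically exact at every boson repulsion, up to
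the Tonks-Girardeau limit. Pair tunneling is then relevant wherever two
hybridized bands are occupied, and the three-component Tomonaga-Luttinger
liquid survives only below a hybridization of order $(v/c)^{1/6}E_F$. For
weakly repulsive bosons and arbitrary $v/c$, we obtain the
Kosterlitz-Thouless boundary as an algebraic equation. In both limits we
find the gap and the correlation exponents, and show that $p$-wave
atom-molecule pairing generically dominates the density wave.
\end{abstract}

\maketitle

\section{Introduction}

Near a heteronuclear Feshbach resonance \cite{Stan,Inouye}, a bosonic atom
and a fermionic atom can convert into a fermionic molecule. In three
dimensions a condensate turns this process into a hybridization of the two
fermionic species. Mean-field studies have found transitions that change the
number of Fermi surfaces \cite{Powell}, phase separation \cite{Marchetti},
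and atom-molecule pairing \cite{Zhang}. More recently, Guo \textit{et al.}
\cite{Guo} showed that Bogoliubov phonons mediate an exchange of atom pairs
and molecule pairs, which they treated in a three-dimensional BCS theory.

In one dimension there is no condensate, and mixtures are usually described
as coupled Tomonaga-Luttinger liquids (TLLs)
\cite{Giamarchi,Cazalilla,Mathey,Orignac}. The resonant mixture was analyzed
in this way by Akhanjee, Tsuchiizu, and Furusaki (ATF) \cite{ATF}. For
unequal densities of fermionic atoms and molecules, $\rho_f\ne\rho_\psi$,
they found three gapless modes at all TLL parameters. On the line
$\rho_f=\rho_\psi$ they found that one mode can be gapped by either of two
generated couplings, $G_\phi$ and $G_\theta$. The first favors composite
$p$-wave pairing of an atom with a molecule. To our knowledge this is still
the most complete phase diagram of the model.

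Two issues remain. First, the $G_\theta$ operator carries no momentum at any
densities, so a density mismatch does not remove it. Second, for free
fermions and bosons with TLL parameter $K\ge1$, the conversion term has
scaling dimension $1+1/(4K)$, while the generated operators have dimensions
$2$ and $2+1/K$. Conversion therefore reaches strong coupling first, and a
comparison of the other two dimensions is not a controlled way to find the
ground state.

In this paper we resolve both issues and obtain three results.
(i) For fast bosons, $v/c\to0$, and any $K\ge1$, pair tunneling is relevant
throughout the stable region with two occupied bands. We give its dimension
in closed form and locate the Kosterlitz-Thouless (KT) transition at weak
hybridization.
(ii) For $K\gg1$ we find the phase boundary and the gap at arbitrary masses,
detuning, hybridization, and $v/c$. We also find that the boundary between
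the two gapped phases depends on $v/c$, and reduces to that of ATF at $v=c$.
(iii) For sufficiently attractive fermions, an arbitrarily weak conversion
opens a gap at unequal densities, which corrects Fig.~3(a) of
Ref.~\cite{ATF}.

Several tools are taken from earlier work. The gauge transformation is that
of Appendix B of Ref.~\cite{ATF}. The coupling to the phase gradient was
dropped there, and we find that it generates the gap. Two-particle processes
induced by one-particle hopping are known from the two-chain problem
\cite{Yakovenko,Nersesyan}. Gaps from pair tunneling between unequal bands
are known from quantum wires \cite{Ledermann,Starykh,Meyer}. A
self-consistent sine-Gordon model appears in chain mean-field theory
\cite{Schulz}; here it is controlled by the velocity ratio.

Section~\ref{sec:model} defines the model and its hybridized bands.
Section~\ref{sec:bos} gives the low-energy theory and result (iii).
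Sections~\ref{sec:fast} and \ref{sec:weak} calculate the couplings in the
two limits, and Sec.~\ref{sec:pd} derives the phase diagram and exponents.
Section~\ref{sec:disc} discusses the range of validity. The power counting
for fast bosons and the Gaussian integrals are in the appendixes.

\section{Model and condition for two occupied bands}\label{sec:model}

\subsection{Model Hamiltonian}

With $\hbar=1$ and $m_\psi=m_f+m_b$, the Hamiltonian is
\begin{align}
H={}&H_b+\int dx\,\bigl[f^\dagger\xi_f f+\psi^\dagger\xi_\psi\psi
 +g(\psi^\dagger f b+\mathrm{H.c.})\bigr],\nonumber\\
\xi_f={}&\frac{k^2-p_f^2}{2m_f},\qquad
\xi_\psi=\frac{k^2-p_\psi^2}{2m_\psi},
\label{eq:H}
\end{align}
where $k=-i\partial_x$ and $g>0$. The chemical potentials and the detuning
$\nu$ enter through $p_f^2=2m_f\mu_f$ and
$p_\psi^2=2m_\psi(\mu_f+\mu_b-\nu)$. The conserved densities are
$\rho_F=\rho_f+\rho_\psi$ and $\rho_B=\rho_b+\rho_\psi$. The fermions have
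no direct interactions unless stated otherwise.

The term $H_b$ describes a Lieb-Liniger gas. It has sound velocity $c$ and
TLL parameter $K\ge1$, with $cK=\pi\rho_b/m_b$, and $K=1$ is the
Tonks-Girardeau (TG) limit. At long distances \cite{Giamarchi},
\begin{equation}
\langle T\,b(x,\tau)b^\dagger(0)\rangle\simeq A^2r^{-2\Delta},\qquad
\Delta=\frac1{4K},
\label{eq:bb}
\end{equation}
where $r^2=x^2+c^2\tau^2$ and $A$ is a known function of the boson
parameters.

\subsection{Hybridized bands}

Let $\theta$ be the slowly varying phase of $b$, and replace $\psi$ by
$e^{i\theta}\psi$. The conversion term then contains a hybridization
$h(\psi^\dagger f+\mathrm{H.c.})$, whose magnitude $h$ is determined below.
Define
\begin{equation}
d=\xi_\psi-\xi_f,\quad W=\sqrt{d^2+4h^2},\quad
We^{i\chi}=d+2ih .
\end{equation}
The bands are $E_{1,2}=(\xi_f+\xi_\psi\mp W)/2$. Their eigenvectors in the
$(f,\psi)$ basis are
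\begin{equation}
\bm u_1=(\cos\tfrac\chi2,-\sin\tfrac\chi2),\qquad
\bm u_2=(\sin\tfrac\chi2,\cos\tfrac\chi2).
\end{equation}
The Fermi momenta $k_1>k_2$ solve
\begin{equation}
(k^2-p_f^2)(k^2-p_\psi^2)=4m_fm_\psi h^2 .
\label{eq:kF}
\end{equation}
Both bands are occupied when $p_f^2,p_\psi^2>0$ and
$p_f^2p_\psi^2>4m_fm_\psi h^2$. This region continues the ternary phase of
ATF to $g\ne0$.

A subscript $a=1,2$ denotes evaluation at $k_a$. We will need
\begin{subequations}
\begin{align}
w_1&=\sin^2\tfrac{\chi_1}2,& w_2&=\cos^2\tfrac{\chi_2}2,\\
\sigma_1&=-\sin\chi_1,& \sigma_2&=\sin\chi_2,\\
q_\pm&=k_1\pm k_2,& C_\pm&=\cos\tfrac{\chi_1\pm\chi_2}2 .
\end{align}
\end{subequations}
Here $w_a=\partial E_a/\partial\nu$ is the molecular weight and
$\sigma_a=\partial E_a/\partial h$. The Fermi velocity, and the fraction of
it carried by the molecule, are
\begin{equation}
v_a=k_a\Bigl(\frac{1-w_a}{m_f}+\frac{w_a}{m_\psi}\Bigr),\qquad
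\tilde w_a=\frac{w_ak_a}{m_\psi v_a}.
\end{equation}
We write $v$ and $E_F$ for the typical Fermi velocity and energy.

\section{Bosonization}\label{sec:bos}

\subsection{Bosonized Hamiltonian}

Let $R_a$ and $L_a$ be the right and left movers of band $a$, with
$L_aR_a\propto e^{2i\theta_a}$, and put $\theta_3=\theta$. Parity and time
reversal restrict the Gaussian theory to
\begin{equation}
2\pi\mathcal L=\sum_{i,j=1}^3\bigl(\kappa_{ij}\dot\theta_i\dot\theta_j
-D_{ij}\partial_x\theta_i\partial_x\theta_j\bigr).
\label{eq:gauss}
\end{equation}
The matrices $\kappa$ and $D$ are the compressibilities and stiffnesses.
They are second derivatives of the ground-state energy \cite{Haldane}.

For generic $k_1$, $k_2$, and $\rho_B$, momentum conservation requires
$R_a$ and $L_a$ to be created in equal numbers. Conservation of $\rho_F$
then leaves only powers of the pair tunneling
\begin{equation}
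H_p=G\int dx\,\bigl(R_1^\dagger L_1^\dagger L_2R_2+\mathrm{H.c.}\bigr),
\label{eq:Hp}
\end{equation}
which is proportional to $\cos2(\theta_1-\theta_2)$. The Euclidean
propagator of Eq.~(\ref{eq:gauss}) is $\pi(\kappa\omega^2+Dq^2)^{-1}$.
Setting $\omega=zq$ gives the dimension of $H_p$:
\begin{equation}
\Delta_p=\bm e^{T}Z\bm e,\qquad
Z=\int_{-\infty}^\infty\frac{dz}\pi\,(\kappa z^2+D)^{-1},
\label{eq:Z}
\end{equation}
with $\bm e=(1,-1,0)$. Free fermions have $\Delta_p=2$.

A slow change of $\theta$ and $h$ shifts the energy at $\pm k_a$ by
$w_a\dot\theta+\sigma_a\delta h\pm v_a\tilde w_a\partial_x\theta$. The
bosons and the filled states add a quadratic form in $\dot\theta$,
$\delta h$, and $\partial_x\theta$. Completing the square in that form with
$\delta h=\eta+\alpha\dot\theta$, we obtain
\begin{align}
2\pi\mathcal L={}&\sum_a\Bigl[
\frac{(\dot\theta_a+\hat w_a\dot\theta+\sigma_a\eta)^2}{v_a}
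-v_a(\partial_x\theta_a+\tilde w_a\partial_x\theta)^2\Bigr]\nonumber\\
&-\Lambda\eta^2+\kappa_0\dot\theta^2-cK(\partial_x\theta)^2,
\label{eq:L}
\end{align}
where $\hat w_a=w_a+\alpha\sigma_a$. We have dropped an $O(v)$ correction to
$cK$, which is negligible in both limits below. The constants $\Lambda$,
$\kappa_0$, and $\alpha$ will be calculated in each limit.

The amplitude $G$ comes from boson exchange at finite momentum. Write
$gb=h+g\,\delta b$. The vertex that takes a fermion from band 2 to band 1 is
$g(u_{1f}u_{2\psi}\delta b^\dagger+u_{1\psi}u_{2f}\delta b)
=g(C_+\mathrm{Re}\,\delta b-iC_-\mathrm{Im}\,\delta b)$. Let
$\mathcal D_N(q)$ and $\mathcal D_A(q)$ be the zero-frequency transforms of
$\langle T\delta b\,\delta b^\dagger\rangle$ and
$\langle T\delta b\,\delta b\rangle$. Two such vertices give
\begin{subequations}\label{eq:G}
\begin{align}
G&=\mathcal V(q_-)-\mathcal V(q_+),&
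\mathcal V&=C_-^2Y-C_+^2X,\\
X&=\tfrac12g^2(\mathcal D_N+\mathcal D_A),&
Y&=\tfrac12g^2(\mathcal D_N-\mathcal D_A).
\end{align}
\end{subequations}
The two terms in $G$ are the direct and exchange processes. Note that
$C_-^2-C_+^2=\sin\chi_1\sin\chi_2>0$.

\subsection{Order parameters}

The composite superfluid (SF) and density-wave (DW) operators of ATF contain
\begin{subequations}\label{eq:OP}
\begin{align}
f_L\psi_R-f_R\psi_L&\to e^{i\theta}(\sigma_1P_1+\sigma_2P_2),\\
f_L^\dagger f_R-\psi_L^\dagger\psi_R&\to
\sin\tfrac{\chi_1+\chi_2}2\,N_+,
\end{align}
\end{subequations}
where $P_a=L_aR_a$ and $N_\pm=L_1^\dagger R_2\pm L_2^\dagger R_1$. The
operators $N_\pm$ oscillate with wave number $q_+=\pi\rho_F$. Reordering the
fermions, we can write the density of $H_p$ as
\begin{equation}
G(P_1^\dagger P_2+\mathrm{H.c.})
=-\tfrac G2(N_+^\dagger N_+-N_-^\dagger N_-).
\end{equation}

A relevant $G>0$ locks $P_1$ and $P_2$ with opposite signs and selects
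$N_+$. Since $\sigma_1\sigma_2<0$, both operators in Eqs.~(\ref{eq:OP})
then decay algebraically. This is the $G_\phi$ phase of ATF, which we call
the composite paired phase. A relevant $G<0$ selects $N_-$, a modulated
conversion current, and gives their $G_\theta$ phase. The two phases are
distinct because these modulations have opposite parity under time
reversal. Each has two gapless modes and a gap for single fermions.

\subsection{Ground states at unequal densities and weak conversion}

We first show that equal densities are unnecessary even as $g\to0$. In this
subsection the fermions have arbitrary TLL parameters $K_f$ and $K_\psi$,
and all three velocities equal $v$, as in the renormalization-group (RG)
analysis of ATF. Let
\begin{equation}
\Delta_\theta=\frac1K+\frac1{K_f}+\frac1{K_\psi},\qquad
\Delta_\phi=K_f+K_\psi,
\end{equation}
and $\beta=(\Delta_\theta-\Delta_\phi)/4$.

The conversion term contains $O_Re^{i\delta kx}+O_Le^{-i\delta kx}$, where
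$O_{R,L}=\psi_{R,L}^\dagger f_{R,L}b$ and
$\delta k=\pi(\rho_f-\rho_\psi)$. These operators have dimension
$(\Delta_\theta+\Delta_\phi)/4$ and opposite conformal spins. Their product
is
\begin{equation}
O_R(\bm r)O_L(0)\simeq r^{2\beta}O_\theta(0),
\end{equation}
where $O_\theta\propto e^{2i(\theta+\theta_f-\theta_\psi)}$ has dimension
$\Delta_\theta$. The oscillating factors depend only on the relative
coordinate. At lengths beyond $1/|\delta k|$, second-order perturbation
theory therefore gives the uniform term
\begin{equation}
H_p=-\frac{g^2}{v}\,T(\beta,\delta k)\int dx\,(O_\theta+\mathrm{H.c.}),
\label{eq:smallg}
\end{equation}
with
\begin{equation}
T(\beta,q)=\int d^2r\,r^{2\beta}e^{iqx}
=\frac{\pi\,2^{2\beta+2}\,\Gamma(1+\beta)}{\Gamma(-\beta)\,|q|^{2\beta+2}} .
\label{eq:T}
\end{equation}

Suppose that $\Delta_\theta<2$. The Cauchy-Schwarz inequality gives
$\Delta_\theta\Delta_\phi\ge4$, so $\beta<0$. For $-1<\beta<0$,
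Eq.~(\ref{eq:T}) is positive. For $\beta\le-1$ the integral is dominated by
the short-distance cutoff and is again positive. Thus $H_p$ is nonzero and
relevant. For every small $\delta k\neq0$, the ground state at weak
conversion is the $G_\theta$ phase, with a gap
$E_g\propto g^{2/(2-\Delta_\theta)}$. For example, this happens at $K=4$ for
all $K_f=K_\psi>8/7$.

Free fermions have $\Delta_\theta>2$. For them, pairing at unequal densities
requires a finite hybridization, to which we now turn.

\section{Renormalization for fast bosons}\label{sec:fast}

We take $\epsilon=v/c\to0$ at fixed $K$ and $h/E_F$, with
$k_1\lesssim\rho_b$. Since $\epsilon\sim K(m_b/m_f)(\rho_F/\rho_b)$, this
limit is reached by dilute fermions at any mass ratio, and by heavy fermions
at comparable densities.

\subsection{Self-consistent sine-Gordon theory}

A polarization $M=-\langle\psi^\dagger f+f^\dagger\psi\rangle$ acts on the
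bosons as a source $-j(b+b^\dagger)$ with $j=gM/2$. The bosons then form a
sine-Gordon model, with mass $\Omega$ and correlation length
$\ell=c/\Omega$. Its energy density, of order $\Omega^2/c$, is also of order
$hM\sim h^2/v$. Hence
\begin{equation}
\Omega\sim h\,\epsilon^{-1/2},\qquad
k_1\ell\sim(E_F/h)\,\epsilon^{-1/2}.
\label{eq:scales}
\end{equation}
The induced interaction between fermions is thus almost instantaneous, and
its range covers many particles. In Appendix~\ref{app:A} we show that
corrections to the self-consistent energy are of relative order
$E_F/\Omega$.

We use the following exact result \cite{Zam,LZ}. Perturb a free boson by
$-2\mu\cos\theta$, where $e^{i\theta}$ has the correlator $r^{-4/(n+1)}$.
The vacuum energy density is $-\frac14M_s^2\tan(\pi/2n)$, with
\begin{equation}
M_s=\frac{2\Gamma(\frac1{2n})}{\sqrt\pi\,\Gamma(\frac12+\frac1{2n})}
\left[\frac{\pi\Gamma(\frac n{n+1})}{\Gamma(\frac1{n+1})}\,\mu
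\right]^{\frac{n+1}{2n}}.
\end{equation}
Comparison with Eq.~(\ref{eq:bb}) gives $\mu=Aj/c$ and
\begin{equation}
n=8K-1\ge7 .
\end{equation}
Write the resulting boson energy density as $e_b=-c\,a_n\mu^{1+1/n}$, which
defines $a_n$, and let $\tilde a=(n+1)a_n/2n$. The condition
$h=g\langle b\rangle=-\frac g2\,de_b/dj$ becomes
\begin{equation}
M=U'(h)\equiv\frac{2c}{gA}\Bigl(\frac h{\tilde a\,gA}\Bigr)^n .
\label{eq:gapeq}
\end{equation}
The ground state is therefore found by minimizing
\begin{equation}
\Phi(h)=\sum_a\int_{-k_a}^{k_a}\frac{dk}{2\pi}E_a(k)+U(h).
\end{equation}
For TG bosons, $U\propto h^8$.

\subsection{Dimension of the pair tunneling}

Introduce the notation
\begin{equation}
\av{F}=\int_{k_2}^{k_1}dk\,\frac{F(k)}{W(k)} .
\end{equation}
At fixed $k_a$, the only part of the band energy that is nonlinear in $h$
and $\nu$ is $-\int_{k_2}^{k_1}W\,dk/2\pi$. Hence $M=2h\av1/\pi$, and
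Eq.~(\ref{eq:gapeq}) gives $U''=nM/h$. The second derivatives at fixed $k_a$
are
\begin{align}
\pi\Phi_{hh}&=2\av{n-\cos^2\chi},\qquad
\pi\Phi_{h\nu}=\av{\sin\chi\cos\chi},\nonumber\\
\pi\Phi_{\nu\nu}&=-\tfrac12\av{\sin^2\chi}.
\end{align}
The Lagrangian contains $-\Phi$, with $\delta\nu=\dot\theta$. The constants
in Eq.~(\ref{eq:L}) are therefore
\begin{subequations}\label{eq:fastconst}
\begin{align}
\Lambda&=2\av{n-\cos^2\chi},\qquad
\alpha=-\av{\sin\chi\cos\chi}/\Lambda,\\
\kappa_0&=K/c+\tfrac12\av{\sin^2\chi}+\alpha^2\Lambda .
\end{align}
\end{subequations}
When the Fermi points are allowed to move, $\pi\Phi''=\Lambda(1-s)$, where
\begin{equation}
s=\sum_a\frac{\sigma_a^2}{v_a\Lambda}.
\end{equation}
A nondegenerate minimum thus has $s<1$.

We now shift $\theta_a\to\theta_a-\hat w_a\theta$ and eliminate $\eta$. The
matrix $\kappa$ splits into $\kappa_0$ and the fermionic block
\begin{equation}
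\kappa^F_{ab}=\frac{\delta_{ab}}{v_a}
+\frac{\sigma_a\sigma_b}{v_av_b\Lambda(1-s)} .
\label{eq:kF2}
\end{equation}
Its inverse is $v_a\delta_{ab}-\sigma_a\sigma_b/\Lambda$. The vector $\bm e$
becomes $(1,-1,\hat w_2-\hat w_1)$. The entries $D_{a3}$ are $O(v)$, and the
$\theta$ propagator in Eq.~(\ref{eq:Z}) is at most $1/(cK)$, so these
entries change $\Delta_p$ only by $O(\epsilon)$. We obtain
\begin{equation}
\Delta_p=\Delta_F+\frac{(\hat w_1-\hat w_2)^2}{\sqrt{cK\kappa_0}},
\label{eq:Dp}
\end{equation}
where the integral for the fermionic block (Appendix~\ref{app:B}) gives
\begin{equation}
\Delta_F=\frac{(v_1+v_2)(1+\sqrt{1-s})-(\sigma_1-\sigma_2)^2/\Lambda}
{\sqrt{v_1^2+v_2^2+2v_1v_2\sqrt{1-s}-\sum_av_a\sigma_a^2/\Lambda}} .
\label{eq:DF}
\end{equation}

The key property of Eq.~(\ref{eq:DF}) is
\begin{equation}
\Delta_F<2\qquad\text{whenever }h>0\text{ and }s<1 .
\label{eq:ineq}
\end{equation}
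Indeed, Eq.~(\ref{eq:kF2}) is the free compressibility plus a positive
matrix of rank one. By the Sherman-Morrison formula, this lowers the
integrand of Eq.~(\ref{eq:Z}) at every $z\neq0$ by a positive multiple of
\begin{equation}
\Bigl(\sum_a\frac{e_a\sigma_a}{z^2+v_a^2}\Bigr)^2
=\Bigl(\sum_a\frac{\sin\chi_a}{z^2+v_a^2}\Bigr)^2>0 .
\end{equation}
Physically, fluctuations of $h$ attract fermions in the same band and repel
fermions in different bands. Both effects favor pair tunneling.

The last term of Eq.~(\ref{eq:Dp}) is $O(E_F/\Omega)$. It matters only for
$h\ll E_F$, where $2-\Delta_F$ is itself small.

\subsection{Amplitude of the pair tunneling}

The momenta $q_\pm$ greatly exceed $1/\ell$, so the propagators in
Eq.~(\ref{eq:G}) follow from the operator-product expansion. For
$q\ll\rho_b$,
\begin{equation}
\mathcal D_N=\frac{A^2}cT(-\Delta,q),\quad
\mathcal D_A=\frac{A^2}c\langle e^{2i\theta}\rangle T(\Delta,q).
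\end{equation}
The expectation value $\langle e^{2i\theta}\rangle\sim\ell^{-4\Delta}$ is
positive, because its Coulomb-gas expansion in $j$ has positive terms. By
Eq.~(\ref{eq:T}), both $\mathcal D_N$ and $-\mathcal D_A$ are positive and
decrease with $q$. Equation~(\ref{eq:G}) can be written
\begin{equation}
\frac{2\mathcal V}{g^2}=\sin\chi_1\sin\chi_2\,\mathcal D_N
-(C_+^2+C_-^2)\mathcal D_A .
\label{eq:V}
\end{equation}
It follows that $G>0$ for dilute fermions. The same holds for heavy fermions
if $q_-\ll\rho_b$, since the $q_-$ term then dominates whenever $q_+$ is of
order $\rho_b$. For $q_-\sim\rho_b$, Eq.~(\ref{eq:V}) applies with the full
Lieb-Liniger propagator, and we have not determined the sign of $G$.

Finally, $h\sim gA\ell^{-\Delta}$. For $h\sim E_F$ this gives
$|G|/v\sim\epsilon^{1-\Delta}$, so $H_p$ is a weak perturbation.

\section{Renormalization for weakly repulsive bosons}\label{sec:weak}

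We next take $\rho_b\to\infty$ at fixed $c$, $k_a$, and $h=g\sqrt{\rho_b}$.
Then $K\to\infty$, while $v/c$ is arbitrary. With
$b=\sqrt{\rho_b(1+\zeta)}\,e^{i\theta}$, the quadratic boson Lagrangian is
\begin{equation}
\frac{\mathcal L_b}{\rho_b}=-\zeta\dot\theta
-\frac{(\partial_x\theta)^2}{2m_b}-\frac{(\partial_x\zeta)^2}{8m_b}
-\frac{m_bc^2}2\zeta^2 .
\end{equation}
Each boson line costs a factor $1/\rho_b$, so single exchange gives the
leading couplings. Since $\delta h=h\zeta/2$,
\begin{equation}
X(q)=\frac{m_bh^2/\rho_b}{q^2+4m_b^2c^2},\qquad
Y(q)=\frac{m_bh^2}{\rho_bq^2},
\label{eq:XY}
\end{equation}
and the constants in Eq.~(\ref{eq:L}) are
\begin{equation}
\Lambda=\frac\pi{X(0)},\qquad \kappa_0=\frac Kc,\qquad
\alpha=-\frac h{2m_bc^2}.
\end{equation}

The gauge transformation does not change the vertices between Fermi points.
After it, the $\theta$ vertex is $i(k'^2-k^2)u_\psi'u_\psi/2m_\psi$. Because
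$\xi_\psi u_\psi=-hu_f$ at a Fermi point, this equals
$ih(u_\psi'u_f-u_f'u_\psi)$, which is the vertex used in Eq.~(\ref{eq:G}).
It vanishes for backscattering within a band.

Equations~(\ref{eq:G}) and (\ref{eq:XY}) give $G>0$ for all parameters. This
follows from $C_-^2>C_+^2$ and
$Y(q_-)-Y(q_+)>X(q_-)-X(q_+)>0$.

Backscattering now contributes to $\Delta_p$ at the same order as
Eq.~(\ref{eq:L}). Reordering its fermion operators gives the density
couplings $g_an_{Ra}n_{La}$ and $g_x(n_{R1}n_{L2}+n_{L1}n_{R2})$, with
\begin{equation}
g_a=\sigma_a^2X(2k_a),\quad g_x=C_+^2X(q_+)+C_-^2Y(q_+).
\end{equation}
Expanding Eq.~(\ref{eq:Z}) to first order in $1/\rho_b$
(Appendix~\ref{app:B}), we find that $y_\parallel\equiv\Delta_p-2$ is
\begin{align}
y_\parallel={}&\frac QK
-\frac{X(0)}\pi\sum_{a,b}\frac{\sin\chi_a\sin\chi_b}{v_a+v_b}\nonumber\\
&+\sum_a\frac{g_a}{2\pi v_a}-\frac{2g_x}{\pi(v_1+v_2)} .
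\label{eq:ypar}
\end{align}
The retarded phonon exchange is contained in
\begin{subequations}\label{eq:Q}
\begin{align}
Q&=(\hat w_1-\hat w_2+r_1+r_2)^2+c\sum_{a,b}\frac{r_ar_b}{v_a+v_b},\\
r_a&=e_a(\tilde w_a-\hat w_a)\frac{v_a}{v_a+c}.
\end{align}
\end{subequations}

The one-loop RG equations for two bands of spinless fermions are
\cite{Ledermann,Meyer}
\begin{equation}
\frac{dy_\perp}{dl}=-y_\parallel y_\perp,\qquad
\frac{dy_\parallel}{dl}=-y_\perp^2,
\label{eq:RG}
\end{equation}
where
\begin{equation}
y_\perp=\frac G\pi\sqrt{\frac{(v_1+v_2)^2+4v_1v_2}{2v_1v_2(v_1+v_2)^2}} .
\label{eq:yperp}
\end{equation}
They also apply here. The first equation only states that $H_p$ has
dimension $2+y_\parallel$. The coefficient in the second is calculated with
free fermion propagators, which the phonons change by $O(1/K)$.

\section{Phase diagram}\label{sec:pd}

\subsection{Fast bosons}

At fixed $h/E_F>0$ and $\epsilon\to0$, Eqs.~(\ref{eq:Dp}) and
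(\ref{eq:ineq}) show that $H_p$ is relevant at every stable two-band state,
whatever the ratio $\rho_f/\rho_\psi$. For dilute fermions $G>0$, so the
whole of this region is the composite paired phase. For heavy fermions it is
gapped wherever $G\ne0$.

The anomalous dimension develops at lengths beyond $\ell$, which is the
range of the forward scattering. The gap is therefore
$E_g\sim(v/\ell)|G/v|^{1/(2-\Delta_F)}$, or
\begin{equation}
\frac{\ln(E_g/E_F)}{\ln\epsilon}\to
\frac12+\frac{1-1/(4K)}{2-\Delta_F}.
\label{eq:fastgap}
\end{equation}

As an example, take $p_f=p_\psi=p$ and $h\ll E_F$, which is the equal-density
line of ATF. With $v_f=p/m_f$ and $v_\psi=p/m_\psi$, linearizing
Eq.~(\ref{eq:kF}) gives
\begin{align}
v_1=v_2&=\bar v\equiv\frac{2v_fv_\psi}{v_f+v_\psi},\qquad
q_-=\frac{2h}{\sqrt{v_fv_\psi}},\nonumber\\
w_1=w_2&=\frac{v_f}{v_f+v_\psi},\qquad \chi_2=\pi-\chi_1 .
\label{eq:comm}
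\end{align}
The integrals are $\av1=\ln(v_f/v_\psi)/(v_f-v_\psi)$ and
$\av{\sin^2\chi}=2/(v_f+v_\psi)=\Lambda s/2$. Equation~(\ref{eq:DF}) reduces
to $2\sqrt{1-s}$, that is,
\begin{equation}
\Delta_F=2\Bigl[1+\frac{m_b}{(4K-1)(m_f+m_\psi)\ln(m_\psi/m_f)}
\Bigr]^{-1/2}.
\end{equation}
For TG bosons with $m_b\ll m_f$, this is $2\sqrt{6/7}$.

The three-component TLL returns at small $h$ when $p_f\ne p_\psi$. Then $d$
has no zero on $[k_2,k_1]$, $\sin\chi\simeq2h/|d|$, and
$|\hat w_1-\hat w_2|\simeq1$. Define, at $h=0$,
\begin{align}
I_m&=\int_{k_2}^{k_1}\frac{dk}{|d|^m},\qquad
J=I_3+\frac{I_2^2}{(n-1)I_1},\nonumber\\
S&=\sum_{a,b}\frac1{|d_ad_b|(v_a+v_b)} .
\end{align}
Equations~(\ref{eq:fastconst}) give $\Lambda=2(n-1)I_1$ and
$\kappa_0=2h^2J$. With Eq.~(\ref{eq:first}), we find
\begin{equation}
\Delta_p-2=-\frac{2Sh^2}{(n-1)I_1}+\frac1{h\sqrt{2cKJ}} .
\label{eq:smallh}
\end{equation}
The KT transition therefore occurs at
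\begin{equation}
h_c^3=\frac{(4K-1)\,I_1}{S\sqrt{2cKJ}},\qquad
h_c\sim\epsilon^{1/6}E_F .
\label{eq:hc}
\end{equation}
Equation~(\ref{eq:gapeq}), with $M=2hI_1/\pi$, converts $h_c$ into a critical
value of $g$.

This boundary lies inside the controlled regime. At $h_c$ the expansion
parameter is $E_F/\Omega\sim\epsilon^{1/3}$. Moreover,
Eq.~(\ref{eq:V}) gives $|G|/v\lesssim\epsilon\,h_c^2/E_F^2$, which is
negligible beside each term of Eq.~(\ref{eq:smallh}).

The edge of the two-band region also changes. As $k_2\to0$ at fixed $h$, the
term $\sigma_2^2/v_2$ in $s$ diverges, and the minimum of $\Phi$ becomes
unstable before the upper band empties. In the limit $\epsilon\to0$, this
depletion transition is therefore of first order.

\subsection{Weakly repulsive bosons}

Equations~(\ref{eq:RG}) conserve $y_\perp^2-y_\parallel^2$. They flow to
strong coupling precisely when
\begin{equation}
y_\parallel<|y_\perp| .
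\label{eq:KT}
\end{equation}
With Eqs.~(\ref{eq:G}), (\ref{eq:ypar}), and (\ref{eq:yperp}), this is an
algebraic condition on the microscopic parameters. Since $G>0$, it defines
the composite paired phase, and its complement is the three-component TLL.
To leading order in $K$, integration of the flow gives
\begin{equation}
\ln\frac W{E_g}=\frac{\arccos(-y_\parallel/|y_\perp|)}
{\sqrt{y_\perp^2-y_\parallel^2}},
\label{eq:weakgap}
\end{equation}
with the analytic continuation understood for $y_\parallel<-|y_\perp|$.

For a narrow resonance, $h\to0$ with $p_f-p_\psi=O(h/v)$, only $Q$ and
$Y(q_-)$ survive. On the equal-density line, Eq.~(\ref{eq:comm}) gives
$Q=0$, $C_-^2=\bar v^2/(v_fv_\psi)$, and $G=m_b\bar v^2/(4\rho_b)$. Hence
$y_\parallel=0$, $y_\perp=G/(\pi\bar v)$, and
\begin{equation}
\ln\frac h{E_g}=\pi\,\frac{m_f+m_\psi}{m_b}\,\frac{\rho_b}{\rho_f}.
\label{eq:commgap}
\end{equation}
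This exponent depends on neither $g$ nor the boson repulsion. Because
Eq.~(\ref{eq:KT}) holds strictly on the line, it holds in an open
neighborhood.

The neighborhood has a simple form for $m_b\ll m_f$. Then $v_a=v$,
$\chi_a=\chi$, $q_-=W/v$, and $r_a=0$. To compare with ATF, we also add weak
couplings $2\pi v(1-K_i)n_{Ri}n_{Li}$ for $i=f,\psi$, and put
$\lambda=(K_f+K_\psi)/2-1=O(1/K)$. Projected onto the bands, these couplings
add $-2\lambda\cos^2\chi$ to $y_\parallel$ and $-\pi v\lambda\sin^2\chi$ to
$G$. Thus
\begin{equation}
y_\parallel=\Bigl(\frac1K-2\lambda\Bigr)\cos^2\chi,\quad
y_\perp=\Bigl(\frac v{4cK}-\lambda\Bigr)\sin^2\chi .
\label{eq:narrow}
\end{equation}
For free fermions, the composite paired phase occupies the window
\begin{equation}
|\rho_f-\rho_\psi|<\frac{g\sqrt{\rho_b}}{\pi\sqrt{vc}} .
\label{eq:window}
\end{equation}

The sign of $G$, which distinguishes the two gapped phases, changes at
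\begin{equation}
\lambda=\frac v{4cK}.
\label{eq:sign}
\end{equation}
The criterion $\Delta_\phi=\Delta_\theta$ of ATF gives $\lambda=1/(4K)$. It
is thus correct to this order at $v=c$, the case for which they derived it,
but it does not extend to other velocities. Away from equal densities,
Eq.~(\ref{eq:sign}) lies inside the gapless phase if $v<2c$, and is a direct
transition between the gapped phases if $v>2c$.

Equation~(\ref{eq:narrow}) can be checked independently. At $v=c$ and small
$\chi$ it gives $y_\parallel=\Delta_\theta-2$ and
$y_\perp=4\beta h^2/(v\,\delta k)^2$. The latter is also the small-$\beta$
limit of Eq.~(\ref{eq:smallg}), which was derived without hybridized bands.

\subsection{Correlation exponents}

In the paired phase $\theta_1-\theta_2$ is locked. The gap is too small to
change the compressibility and stiffness of the remaining modes at leading
order. The common fermion phase therefore has stiffness $v_1+v_2$ and
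compressibility $\sum_{ab}\kappa^F_{ab}$. Fluctuations of $\theta$ give only
subleading corrections, because $cK\kappa_0\gg1$ in both limits. The
operators in Eqs.~(\ref{eq:OP}) then have the correlations
\begin{equation}
\mathrm{SF}:\ x^{-1/K_F},\qquad
\mathrm{DW}:\ x^{-K_F}e^{i\pi\rho_Fx},
\end{equation}
where
\begin{equation}
K_F^2=\frac{(v_1+v_2)^2}{4v_1v_2}
+\frac{v_1+v_2}{4\Lambda(1-s)}
\Bigl(\frac{\sigma_1}{v_1}+\frac{\sigma_2}{v_2}\Bigr)^2 .
\label{eq:KF}
\end{equation}
The second term is to be dropped for weakly repulsive bosons.
Equation~(\ref{eq:KF}) gives $K_F\ge1$, with strict inequality whenever
$v_1\ne v_2$. Composite pairing thus generically dominates the density wave,
with no bare attraction between the fermions. In the case of
Eq.~(\ref{eq:comm}) the two exponents coincide at this order, as in
Ref.~\cite{ATF}.

The boson correlator decays as $x^{-\eta_b}$, with $\eta_b=Z_{33}/2$. For
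$K\gg1$ this is $1/(2K)$. For fast bosons, the $Z_{33}$ integral is dominated
by $z\gg v$, where the fermion stiffness can be neglected. This gives
\begin{equation}
\eta_b=\frac1{2\sqrt{cK\kappa_B}},\qquad
\kappa_B=\pi\Bigl(\frac{\partial\rho_B}{\partial\mu_b}\Bigr)_{\rho_F}.
\end{equation}
For $h\ll E_F$ on the equal-density line, $\kappa_B=1/(v_f+v_\psi)$. Thus
$\eta_b=O(\sqrt\epsilon)$, even for TG bosons, in contrast with the value
$1/(2K)$ given by ATF for this phase. The difference arises because
$E_g\ll h$: the bands can still exchange atoms for molecules, which makes
the boson density highly compressible.

\section{Discussion and concluding remarks}\label{sec:disc}

We have shown that composite pairing in the one-dimensional resonant mixture
does not require equal densities of fermionic atoms and molecules. For free
fermions, our calculation confirms the phase that ATF assigned to the
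equal-density line and extends it to an open region. For fast bosons this
region covers the stable two-band states down to the hybridization in
Eq.~(\ref{eq:hc}). For weakly repulsive bosons it is given by
Eq.~(\ref{eq:KT}). The densities vary continuously inside it, so a trapped
gas need not develop a density plateau in order to pair.

These results are asymptotic expansions in $g$, $v/c$, or $1/K$, at the
usual level of bosonization, and are not mathematical theorems about
Eq.~(\ref{eq:H}). They do not cover strongly repulsive bosons with $v\sim c$
and finite $g$. They also leave open the nature of the transition between
the two gapped phases exactly at equal densities, where $y_\parallel$
vanishes at first order. As in Ref.~\cite{ATF}, background interactions
between different species have been omitted.

The gaps are small where the expansions are controlled.
Equation~(\ref{eq:commgap}) suggests that heavy bosons and a large fermion
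fraction are the most favorable conditions for observing them. Testing this
beyond the controlled regime will require numerical work, for which
Eqs.~(\ref{eq:DF}), (\ref{eq:window}), and (\ref{eq:KF}) provide benchmarks.

\appendix

\section{Power counting for fast bosons}\label{app:A}

Write $\psi^\dagger f=-M/2+\delta P$ and $gb=h+g\,\delta b$. The Hamiltonian
is then exactly the sum of the hybridized fermions, the bosons in the source
$j$, the constant $hM$, and
\begin{equation}
H'=g\int dx\,(\delta P\,\delta b+\mathrm{H.c.}).
\end{equation}
The first three terms give $\Phi$, with $U=e_b+hM$. Self-consistency means
$\langle\delta P\rangle=\langle\delta b\rangle=0$.

We use units $k_1=v_1=1$ and take $h\lesssim1$. Equation~(\ref{eq:scales})
then gives $\ell\sim\Omega/h^2$. A term of order $V$ in the linked-cluster
expansion in $H'$ is a connected graph. It has $B$ cumulants of
$g\,\delta b$ and $F$ cumulants of $\delta P$, and each of its $V$ vertices
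joins one cumulant of each kind. The number of loops is $L=V-B-F+1$. Every
cumulant has at least two legs, so $V\ge2F$ and $L\ge1$.

By sine-Gordon scaling, a boson cumulant of order $m$ equals $h^m$ times a
function of $x_i/\ell$ and $\Omega\tau_i$, which decays exponentially at
large separations. Its short-distance singularities are integrable in time
alone. Indeed, a cluster of $m\ge2$ points scales at worst as
$r^{-m\Delta}$, and $m\Delta<m-1$ because $\Delta\le1/4$. The fermion
cumulants are at most of order one and vary on unit scales of length and
time.

Fix one vertex. The boson cumulants confine $V-B$ relative times to
$1/\Omega$, and the remaining time integrals are of order one. The fermion
cumulants confine $V-F$ relative positions to order one, and the remaining
$F-1$ positions range over $\ell$. The contribution to the energy density is
therefore at most of order
\begin{equation}
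h^V\,\Omega^{-(V-B)}\,\ell^{F-1}\sim h^2\,\Omega^{-L}\,h^{V-2F}.
\end{equation}
The self-consistent energy is of order $h^2$, so each loop costs a factor
$E_F/\Omega$. This is the mechanism by which mean-field theory becomes exact
for long-range Kac potentials \cite{Lebowitz,Lieb}.

The count holds at any prescribed values of the four Fermi points and of
$\mu_b$, and its coefficients vary on the scales $k_1$ and $E_F$. It thus
applies also to the derivatives that define $\kappa$ and $D$. In particular,
at small $h$ the $O(h^2)$ interaction terms in these matrices have relative
corrections $O(E_F/\Omega)$, as needed in Eq.~(\ref{eq:smallh}).

Three infrared effects must be kept beyond this count. Forward scattering at
momenta below $1/\ell$ is summed by Eq.~(\ref{eq:L}), since the singular
parts of fermion loops with more than two legs cancel \cite{DL}. The phase
of the source is a Goldstone mode, which is kept as the field $\theta$ and
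restores the symmetry at long distances. Its exponent
$(cK\kappa_0)^{-1/2}$ is of order $E_F/\Omega$, consistent with the count.
Finally, scattering between Fermi points requires a boson momentum much
larger than $1/\ell$. Its amplitude is small, and only $H_p$ grows under
renormalization.

\section{Gaussian integrals}\label{app:B}

For a positive matrix $\mathsf M$, diagonalization shows that
$\int(dz/\pi)(z^2\mathsf M^{-1}+1)^{-1}=\mathsf M^{1/2}$. Hence
\begin{equation}
Z=D^{-1/2}\mathsf M^{1/2}D^{-1/2},\qquad
\mathsf M=D^{1/2}\kappa^{-1}D^{1/2}.
\end{equation}
For a $2\times2$ matrix with eigenvalues $c_\pm^2$, one has
$\mathsf M^{1/2}=(\mathsf M+c_+c_-)/(c_++c_-)$. For the block in
Eq.~(\ref{eq:kF2}), with $D=\mathrm{diag}(v_1,v_2)$,
\begin{align}
c_+c_-&=v_1v_2\sqrt{1-s},\nonumber\\
c_+^2+c_-^2&=v_1^2+v_2^2-\textstyle\sum_av_a\sigma_a^2/\Lambda .
\end{align}
Inserting these in $Z=(\kappa^{-1}+c_+c_-D^{-1})/(c_++c_-)$ gives
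Eq.~(\ref{eq:DF}).

Expanding Eq.~(\ref{eq:Z}) about free bands gives
\begin{equation}
\delta Z_{ab}=\frac{\delta(\kappa^{-1})_{ab}-\delta D_{ab}}{v_a+v_b}.
\label{eq:first}
\end{equation}
The field $\eta$ contributes
$\delta(\kappa^{-1})_{ab}=-\sigma_a\sigma_b/\Lambda$. The density couplings
contribute $\delta(\kappa^{-1})=-\delta D$, with diagonal entries
$g_a/2\pi$ and off-diagonal entries $g_x/2\pi$. These give the last three
terms of Eq.~(\ref{eq:ypar}).

For the phonon term, set $\eta=0$ in Eq.~(\ref{eq:L}) and complete the square
at fixed $z$. The independent fields are $\theta$ and
$\theta_a+F_a(z)\theta$, where
\begin{equation}
F_a(z)=\hat w_a+(\tilde w_a-\hat w_a)\frac{v_a^2}{z^2+v_a^2}.
\end{equation}
The coefficient of $\theta^2$ is $K(z^2+c^2)/c$, up to relative order $1/K$.
The contribution to $\Delta_p$ is therefore $Q/K$, with
\begin{equation}
Q=\int\frac{dz}\pi\frac c{z^2+c^2}\,[F_1(z)-F_2(z)]^2 .
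\end{equation}
With the weight $c/[\pi(z^2+c^2)]$, the average of $v_a^2/(z^2+v_a^2)$ is
$v_a/(v_a+c)$. The average of a product of two such factors is
\begin{equation}
\frac{v_av_b}{(v_a+c)(v_b+c)}\Bigl(1+\frac c{v_a+v_b}\Bigr).
\end{equation}
Collecting terms gives Eqs.~(\ref{eq:Q}).

\end{document}
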